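\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,indentfirst}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\K}{\kappa_\sigma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{\bf Growth of global sections on open schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\pagestyle{headings}

\begin{abstract}
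Let $L$ be a line bundle on a scheme $U$ of finite type over a field, with $h^0(U,L^m)$ finite for all $m>0$. When $U$ is reduced, we determine the asymptotic behavior of $h^0(U,L^m)$. When $U$ is the complement of a divisor in a normal projective variety, we show that poles grow at most linearly and we characterize finiteness, answering a question of Di Cerbo. When $U$ is not reduced there is no polynomial bound, already for complex surfaces: the functions $h^0(U,L^m)$ are exactly the lower semicomputable ones. Polynomial growth also fails for $h^0(U,B+mD)$ on smooth varieties.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Zariski's approach \cite{Zar} to Hilbert's 14th problem leads to rings of sections on open varieties, and by Nagata's work these rings need not be finitely generated. Koll\'ar asked whether their graded pieces, when finite dimensional, at least grow polynomially. Di Cerbo \cite[Theorem 1.1]{DC} obtained the bound $h^0(U,mD)\leq Cm^n$ when $U$ is the complement of a divisor in a normal projective variety of dimension $n$ over an algebraically closed field. On a projective scheme, the same bound needs no assumption on the singularities and survives a twist by any coherent sheaf \cite{Laz}. In this paper we decide how much of this remains true without properness.

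For reduced schemes we find the exact order of growth. Let $\kappa(U,L)\leq\dim U$ be the largest dimension of the image of $U$ under the rational maps defined by sections of positive powers of $L$.

\begin{theorem}\label{main}
Let $U$ be a reduced scheme of finite type over any field and let $L$ be a line bundle on $U$. Suppose that the spaces $H^0(U,L^m)$, $m>0$, are finite dimensional and not all zero. Set $\kappa:=\kappa(U,L)$. Then there is a periodic function $c(m)\geq 0$, not identically zero, such that
\[
h^0(U,L^m)=c(m)\,m^{\kappa}+o(m^{\kappa}).
\]
If $U$ is irreducible, there is $d>0$ such that $c$ is a positive constant on the multiples of $d$, and $h^0(U,L^m)=0$ for all other $m>0$.
\end{theorem}

Even the upper bound does not follow from the normal case by normalizing. For instance, glue $(0,t)$ to $(\infty,t^2)$ in $\pp^1\times\aff^1$. The resulting surface has only constant functions, while its normalization has infinitely many independent ones.

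Next, let $U=X\backslash E$, where $X$ is a normal projective variety and $E$ is a reduced divisor. For $D$ big, \cite[Theorem 1.2]{DC} characterizes the finiteness of $h^0(U,mD)$ and gives a linear bound on the poles along $E$. Question 5.3 of that paper asks for a criterion when $D$ is not big. To state ours, let $K\subseteq k(X)$ be the field generated by the ratios of sections of $\oo_U(mD)$, $m>0$. It is the function field of the base of the Iitaka fibration of $D+aE$ for $a\gg0$. Choose a normal projective model $Y$ of $K$ such that every prime divisor of $U$ dominates either $Y$ or a prime divisor of $Y$. Let $E_Y$ be the sum of the prime divisors of $Y$ that are not obtained in this way (see Lemma \ref{adapted}).

\begin{theorem}\label{criterion}
Let $X$, $E$ and $U$ be as above, over any field. Let $D$ be a Weil divisor on $X$ with $H^0(U,mD)\neq0$ for some $m>0$. Then the following are equivalent:
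\begin{enumerate}
\item[i)] $H^0(U,mD)$ is finite dimensional for all $m\gg0$.
\item[ii)] There is an integer $a$ such that $H^0(U,mD)=H^0(X,m(D+aE))$ for all $m>0$.
\item[iii)] There is an integer $a$ such that $\kappa(D+aE)\geq0$ and, for all $m>0$, every member of $|m(D+aE)|$ contains $mE$.
\item[iv)] $E_Y$ has numerical dimension zero.
\end{enumerate}
\end{theorem}

Without reducedness, Theorem \ref{main} fails as badly as it can. A function $\varphi:\zz_{>0}\to\nn$ is \emph{lower semicomputable} if the set $\{(m,j):0\leq j<\varphi(m)\}$ is recursively enumerable. Every computable function has this property, for instance $2^m$. So does $\max\{f_e(m): e\leq m,\ f_e(m)\text{ is defined}\}$, where $f_0,f_1,\dots$ is a standard list of the partial computable functions and $\max\emptyset=0$. The latter eventually exceeds every computable function.

\begin{theorem}\label{nonreduced}
Let $k$ be algebraically closed and let $\varphi:\zz_{>0}\to\nn$. There exist a scheme $U$ of finite type over $k$ and a line bundle $L$ with
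\[
h^0(U,L^m)=\varphi(m)\quad\text{for all }m>0
\]
if and only if $\varphi$ is lower semicomputable. Moreover, $U$ can be chosen irreducible and quasi-projective, of dimension $2$ if $k$ is not the algebraic closure of a finite field, and of dimension $3$ if it is.
\end{theorem}

Dimension $2$ is the smallest in which polynomial growth can fail. The twisted version of the bound is false too, even for line bundles on smooth varieties.

\begin{theorem}\label{smooth}
Let $k$ be algebraically closed and let $\Sigma\subseteq\nn^2$ be recursively enumerable. There exist a smooth quasi-projective variety $U$ over $k$ and divisors $B$ and $D$ on $U$ such that, for all $m\geq0$,
\[
h^0(U,mD)=1\quad\text{and}\quad h^0(U,B+mD)=\#\{(i,j)\in\Sigma: i\leq m\}.
\]
In particular, $h^0(U,B+mD)$ can be any nondecreasing computable function. It can also be finite for all $m$ and eventually exceed every computable function.
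\end{theorem}

Two ideas in the proofs of the first two theorems come from \cite{DC}: passing to the base of the Iitaka fibration, which already points to the exponent $\kappa$ in the normal case, and applying Nakayama's theorem on divisors of numerical dimension zero. We do not use the results of that paper. A related descent to a subfield, for series already contained in a finitely generated algebra, is studied in \cite{CI}. The existence of limits for graded linear series on projective varieties is due to Kaveh--Khovanskii \cite{KK} and Cutkosky \cite{Cut}. Cutkosky also shows that such limits can fail on nonreduced projective schemes, where however the growth is still $O(m^n)$.

For the last two theorems we identify global sections with runs of a counter machine. Simulating such machines in algebra is a classical technique, see \cite{KS}, and the coding of registers by prime powers goes back to Minsky \cite{Min} and Conway \cite{Con}. See \cite{Don} for another undecidability result on linear equations with constraints. Our singular examples are pinchings in the sense of \cite{Fer}, a source of pathological section rings also in \cite{Kol}. The smooth examples rely, in positive characteristic, on a surface found by Totaro \cite{Tot}.

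In the final section we discuss curves and the cases that remain open.

\section{Preliminaries}

Varieties are integral and separated. If $\Delta$ is a $\qq$-divisor on a normal variety and $U$ is an open subset, $H^0(U,\Delta)$ consists of $0$ and the rational functions $f$ with $\dv(f)+\Delta\geq0$ on $U$.

\begin{theorem}[\cite{KK}; \cite{Cut}, Theorem 1.2]\label{limit}
Let $Y$ be a projective variety of dimension $n$ over a field, let $A$ be a Cartier divisor, and let $V_m\subseteq H^0(Y,\oo_Y(mA))$ be a graded linear series. Suppose that the integers $m>0$ with $V_m\neq0$ have greatest common divisor $1$, and that the ratios of elements of the same degree generate $k(Y)$. Then $\lim_{m\to\infty}\dim V_m/m^n$ exists, and it is finite and positive.
\end{theorem}

Positivity follows by counting monomials in $n+1$ algebraically independent elements of the same degree.

\subsection*{Numerical dimension zero}

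\begin{definition}
A reduced divisor $E$ on a normal projective variety $X$ has numerical dimension zero, written $\K(E)=0$, if $h^0(X,A+jE)$ is bounded in $j$ for every ample Cartier divisor $A$. Equivalently, $H^0(X\backslash E,A)$ is finite dimensional for every such $A$.
\end{definition}

Let $X$ be smooth over an algebraically closed field and let $A$ be ample. The negative part of the Zariski decomposition of $E$ is $N_\sigma(E)=\sum_\Gamma\sigma_\Gamma(E)\Gamma$, where
\[
\sigma_\Gamma(E)=\lim_{\delta\to0^+}\inf\{\mult_\Gamma\Delta: 0\leq\Delta\sim_\qq E+\delta A\}.
\]
We have $N_\sigma(E)\leq E$, so these divisors are equal as soon as they are numerically equivalent. The next result is therefore a special case of \cite[V.1.12]{Nak} in characteristic zero and of \cite[Theorem 1.1]{CHMS} in positive characteristic.

\begin{theorem}\label{nakayama}
Let $E$ be a reduced divisor on a smooth projective variety over an algebraically closed field. If $\K(E)=0$, then $E=N_\sigma(E)$.
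\end{theorem}

\subsection*{A curve that does not move}

\begin{theorem}\label{totaro}
Over any algebraically closed field there is a smooth projective surface $S$ with smooth connected curves $C$ and $Z\cong\pp^1$, meeting transversally at a single point, such that $C^2=0$ and $h^0(S,jC)=1$ for all $j\geq0$. In characteristic zero, $C$ has genus one and $\oo_C(C)$ is not torsion. In positive characteristic, $\oo_C(C)$ is torsion.
\end{theorem}

In characteristic zero one blows up nine suitable points of a smooth plane cubic, see \cite[\S2]{Tot}. In characteristic $p$ one extends scalars in Totaro's example over $\overline{\mathbb{F}}_p$ \cite[\S6]{Tot}. This is a blow-up of $\pp^1\times\pp^1$ at twelve points of a smooth curve of bidegree $(2,3)$, such that no multiple of the strict transform $C$ moves. In both cases $Z$ is an exceptional curve.

\subsection*{Counter machines}

A counter machine has registers $x_0,\dots,x_r$ with values in $\nn$ and finitely many states, among them an initial state $q_0$ and a halting state. Each non-halting state $q$ carries one instruction, of one of two kinds:
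\begin{itemize}
\item \emph{increment}: add $1$ to $x_l$ and go to $q'$;
\item \emph{test}: if $x_l>0$, subtract $1$ from $x_l$ and go to $q'$, and otherwise go to $q''$.
\end{itemize}
A configuration is a pair $(q,a)$ with $a\in\nn^{r+1}$. The configurations are the vertices of a directed graph whose edges are the steps of the machine. The run with input $(i,j)$ is the forward path from $(q_0,(i,j,0,\dots,0))$. Counter machines compute all partial computable functions \cite[Chapters 11 and 14]{Min}. We need the following normal form.

\begin{lemma}\label{machine}
Let $\Sigma\subseteq\nn^2$ be recursively enumerable and let $\tau:\nn^2\to\nn$ be computable. There is a counter machine with $r\geq2$ and a marked non-halting state such that:
\begin{enumerate}
\item[i)] the run with input $(i,j)$ halts if and only if $(i,j)\in\Sigma$, and then it visits the marked state exactly $\tau(i,j)$ times;
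\item[ii)] no instruction increments $x_0$;
\item[iii)] runs with different inputs are disjoint;
\item[iv)] the graph of all configurations has no directed cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
The machine first empties $x_0$ and then $x_1$. Each unit removed from $x_l$ is added to a record register $x_l'$ and to a working register. After this, $x_0,x_1,x_0',x_1'$ are never changed. Along a run, $x_l+x_l'$ equals the $l$-th input up to a correction that depends only on the state. This gives ii) and iii).

Using the working registers, the machine then computes $\tau(i,j)$ and counts it down, visiting the marked state once for each unit. Next it executes a program that halts exactly on $\Sigma$. Finally, after every instruction we insert an increment of one more register, which is never decreased. This gives iv).
\end{proof}

\section{Global sections on open varieties}

In this section the field $k$ is arbitrary. We begin by bounding poles along a boundary of numerical dimension zero.

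\begin{proposition}\label{poles}
Let $X$ be a normal projective variety, let $E$ be a reduced divisor with $\K(E)=0$, and set $U:=X\backslash E$. For every $\qq$-divisor $\Delta$ there is an integer $a$ such that
\[
H^0(U,m\Delta)=H^0(X,m(\Delta+aE))\quad\text{for all }m>0.
\]
\end{proposition}

\begin{proof}
We may assume $E\neq0$. Choose an effective ample Cartier divisor $A\geq\Delta$. It suffices to bound $\ord_\Gamma(f)/m$ from below, uniformly for all $m>0$, all nonzero $f\in H^0(U,mA)$ and all components $\Gamma$ of $E$.

Assume first that $X$ is smooth and $k$ is algebraically closed. By Theorem \ref{nakayama}, $\sigma_\Gamma(E)=1$ for every component $\Gamma$. Hence there is $\epsilon>0$ such that, for rational $0<\delta<\epsilon$, every effective divisor $\qq$-linearly equivalent to $E+\delta A$ contains $E$ in its support. Given $f$, let $b$ be the least integer with
\[
\dv(f)+mA+bE\geq0.
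\]
By minimality, some component of $E$ does not appear in this divisor. If $b>0$, dividing by $b$ shows that $m/b\geq\epsilon$. Thus $b\leq m/\epsilon$ in all cases, as required.

In general, by \cite[Theorem 4.1 and Remark 4.2]{dJ} there is an alteration $\pi:X'\to X$ such that $X'$ is projective, smooth and geometrically irreducible over a finite extension $k'$ of $k$, and $E':=\pi^{-1}(E)$ is a divisor. For any line bundle $M$ on $X'$, the sheaf $\pi_*M$ is torsion free. It therefore embeds in a direct sum of ample line bundles, and so $H^0(X'\backslash E',M)$ is finite dimensional. This persists over the algebraic closure of $k'$, because every line bundle there embeds in one defined over $k'$. So the first case applies to $(X',E')$ over that field, with any effective ample divisor $A'\geq\pi^*A$. Each component $\Gamma$ of $E$ is dominated by a component of $E'$, whose valuation restricts to a positive multiple of $\ord_\Gamma$. The bound follows.
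\end{proof}

Now let $W$ be a normal scheme of finite type over $k$, possibly disconnected. Let $K$ be an extension of $k$, given with a $k$-embedding in the function field of each component of $W$. In particular $K$ is finitely generated.

\begin{definition}
A normal projective model $Y$ of $K$ is adapted to $W$ if, for every prime divisor $G$ of $W$, the restriction of $\ord_G$ to $K$ is either trivial or equal to $e_G\ord_\Gamma$ for a prime divisor $\Gamma$ of $Y$ and an integer $e_G>0$. In the second case we say that $G$ lies over $\Gamma$.
\end{definition}

\begin{lemma}\label{adapted}
Adapted models exist. If $Y$ is adapted, the number of prime divisors of $W$ over a prime divisor $\Gamma$ of $Y$ is finite, and it is positive for all but finitely many $\Gamma$.
\end{lemma}

\begin{proof}
Let $Y_0$ be any normal projective model, of dimension $n$. The rational map $W\dashrightarrow Y_0$ is a flat morphism on a dense open set $W^\circ$. By flatness, the prime divisors meeting $W^\circ$ satisfy the condition on $Y_0$. They then satisfy it on every normal model dominating $Y_0$.

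Let $G$ be one of the finitely many other prime divisors, and suppose that $v:=\ord_G|_K$ is not trivial. The transcendence degree of $k(G)$ over the residue field of $v$ is at most that of the corresponding extension of function fields. Hence there are $f_1,\dots,f_{n-1}\in K$ of value zero whose residues are algebraically independent over $k$. On any normal projective model on which the $f_i$ define morphisms to $\pp^1$, the center of $v$ is a divisor. Doing this for all such $G$ gives an adapted model $Y$.

If $f\in K^*$ vanishes along $\Gamma$, then it vanishes along every $G$ over $\Gamma$, so these are finite in number. Finally, $W\dashrightarrow Y$ is flat on a dense open set, whose image is open. If the generic point of $\Gamma$ is in this image, a generic point of its fiber gives a prime divisor over $\Gamma$.
\end{proof}

Fix an adapted model $Y$. Let $E_Y$ be the sum of the prime divisors of $Y$ with no prime divisor of $W$ over them, and set $Y^\circ:=Y\backslash E_Y$. For a Weil divisor $D$ on $W$ and $m>0$, define
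\begin{equation}\label{series}
V_m:=\{f\in K^*:\dv(f)+mD\geq0\text{ on }W\}\cup\{0\}.
\end{equation}
The following is the main result of this section.

\begin{theorem}\label{descent}
Suppose that the $V_m$ are not all zero and that the ratios of elements of the same degree generate $K$. Then the following are equivalent:
\begin{enumerate}
\item[i)] $V_m$ is finite dimensional for all $m\gg0$.
\item[ii)] $\K(E_Y)=0$.
\item[iii)] There is a $\qq$-divisor $\Delta'$ on $Y$ with $V_m=H^0(Y,m\Delta')$ for all $m>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set
\[
\Delta:=\sum_{\Gamma\nsubseteq E_Y}\ \min_{G\text{ over }\Gamma}\left(\frac{\mult_GD}{e_G}\right)\Gamma .
\]
If $\ord_G$ is trivial on $K$, then $\mult_GD\geq0$ because some $V_m$ is nonzero. Such a $G$ imposes no condition in \eqref{series}. Therefore
\[
V_m=H^0(Y^\circ,m\Delta)\quad\text{for all }m>0 .
\]
So ii) implies iii) by Proposition \ref{poles}, and iii) clearly implies i).

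Assume i), and let $n=\dim Y$. Taking products, we find $m$ with $m\Delta$ integral and nonzero $g_0,\dots,g_n\in V_m$ such that $g_1/g_0,\dots,g_n/g_0$ are algebraically independent. Let $\Gamma$ be a prime divisor meeting $Y^\circ$, and choose $w\in K$ with $\ord_\Gamma(w)=\mult_\Gamma(m\Delta)$. Since $k(\Gamma)$ has transcendence degree $n-1$, the residues of $wg_0,\dots,wg_n$ satisfy a nonzero homogeneous polynomial $P$ over $k$, say of degree $e$. Then $P(g_0,\dots,g_n)$ is nonzero and
\[
\dv P(g_0,\dots,g_n)+em\Delta\geq\Gamma\quad\text{on }Y^\circ.
\]
Let $A$ be any divisor on $Y$. Multiplying such elements, we find arbitrarily large $m'$ and $g\in K^*$ with $\dv(g)+m'\Delta\geq A$ on $Y^\circ$. Multiplication by $g$ embeds $H^0(Y^\circ,A)$ in $V_{m'}$, which proves ii).
\end{proof}

\section{Global sections and linear equations}

In this section $k$ is algebraically closed. We show that runs of a machine are the solutions of a linear problem. We then realize two kinds of linear systems as spaces of global sections.

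Consider a directed graph with no directed cycles and with at most one edge leaving each vertex. Call a vertex \emph{halting} if no edge leaves it. Let $I$ be a set of non-halting vertices whose forward paths are pairwise disjoint. Let $\Lambda$ be a domain, and give each edge $e$ a weight $w(e)\in\Lambda^*$.

A \emph{flow} is a pair of finitely supported $\Lambda$-valued functions, $u$ on $I$ and $c$ on the edges, such that
\begin{equation}\label{law}
c(e_v)=u(v)+\sum_{e\text{ entering }v}w(e)c(e)
\end{equation}
at every non-halting vertex $v$. Here $e_v$ is the edge leaving $v$, and $u(v)=0$ if $v\notin I$. We call $u$ the \emph{source}, and the right-hand side of \eqref{law} the \emph{inflow} at $v$, also when $v$ is halting.

\begin{lemma}\label{flow}
A finitely supported $u$ is the source of a flow if and only if the forward path from each $v$ with $u(v)\neq0$ is finite. The flow is then unique and supported on these paths. At the end of the path from $v$, the inflow is $u(v)$ times the product of the weights along the path. At all other halting vertices it is zero.
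\end{lemma}

\begin{proof}
On the path from $v\in I$, let $c'(e)$ be $u(v)$ times the product of the weights of the edges preceding $e$. Let $c'=0$ on all other edges. As the paths are disjoint, $(u,c')$ satisfies \eqref{law}. It is finitely supported exactly under the stated condition.

It remains to show that $c=c'$ for any flow $(u,c)$. The difference $c-c'$ satisfies \eqref{law} with zero source, so each edge in its support is preceded by another one. If the support were nonempty, it would contain an infinite backward chain. But it lies in the union of a finite set and finitely many forward paths. As there are no cycles, this union contains no such chain.
\end{proof}

The first realization uses gluing.

\begin{proposition}\label{gluing}
Let $T=\spec P$ be an affine variety. Consider finitely many equations in unknowns $f_1,\dots,f_n\in P$, depending on an integer $m$, each of the form
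\begin{equation}\label{form}
\sum_\beta a_\beta f_\beta=b\,\mu^m\,\psi^*(f_\gamma),
\end{equation}
where $a_\beta,b\in P$, $\mu\in P^*$ and $\psi:T\to T$ is finite. There exist a quasi-projective variety $U$ of dimension $\dim T+1$, a torsion free coherent sheaf $\ff$ and a line bundle $L$ on $U$ such that $H^0(U,\ff\otimes L^m)$ is isomorphic to the space of solutions, for every $m$. If $P$ has a unit $\lambda$ of infinite order, we can also arrange that $H^0(U,L^m)=0$ for $m>0$.
\end{proposition}

\begin{proof}
For each equation choose two points $y,z\in\pp^1$, with all the chosen points distinct. Let $C_0$ be the nodal curve obtained by identifying each pair, and let $\rho:\widetilde U:=\pp^1\times T\to C_0$ be the natural affine morphism. For a local function $g$ on $\widetilde U$, write $g(y)$ and $g(z)$ for its restrictions to the fibers $\{y\}\times T$ and $\{z\}\times T$.

Let $\mathcal A\subseteq\rho_*\oo_{\widetilde U}$ be the quasi-coherent subalgebra defined by the conditions $g(y)=\psi^*g(z)$, one for each equation. It contains the ideal of the chosen fibers, and $P\times P$ is finite over $\{(\psi^*g,g):g\in P\}$. So $\rho_*\oo_{\widetilde U}$ is finite over $\mathcal A$, and $\mathcal A$ is of finite type by the Artin--Tate lemma. Set $U:=\spec_{C_0}\mathcal A$. This variety is affine over a projective curve, hence quasi-projective. The map $\nu:\widetilde U\to U$ is finite and birational.

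Define $L_m\subseteq\nu_*\oo_{\widetilde U}$ and $\ff_m\subseteq(\nu_*\oo_{\widetilde U})^{\oplus n}$ by imposing, for each equation, the respective conditions
\[
g(y)=\mu^m\psi^*g(z),\qquad\sum_\beta a_\beta g_\beta(y)=b\,\mu^m\psi^*g_\gamma(z).
\]
These conditions are $\oo_U$-linear, so the sheaves are coherent, and $L_0=\oo_U$. Choose a function $x$ on $\pp^1$, regular at $y$ and $z$, with $x(y)=1$ and $x(z)=0$. The function $\theta:=1+(\mu-1)x$ is a unit near the two fibers, with $\theta(y)=\mu$ and $\theta(z)=1$. Near the image of these fibers, multiplication by $\theta^m$ carries $L_0$ onto $L_m$ and $\ff_0$ onto $\ff_m$. Therefore $L:=L_1$ is invertible, $L_m\cong L^m$, and $\ff_m\cong\ff\otimes L^m$ with $\ff:=\ff_0$.

Since $H^0(\widetilde U,\oo_{\widetilde U})=P$, the global sections of $\ff_m$ are the solutions of the system. For the last assertion, add the equation $0=0$, with $\mu=\lambda$ and $\psi$ the identity. A global section of $L_m$ then satisfies $g=\lambda^mg$, so it vanishes if $m>0$.
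\end{proof}

To work on smooth varieties, we need a vector bundle whose sections are exactly the polynomials in one variable, on a surface with only constant functions. For $S$, $C$ and $Z$ as in Theorem \ref{totaro}, write $\infty:=C\cap Z$ and $Z\backslash\{\infty\}=\spec k[t]$. Then $H^0(Z,\oo_Z(j\infty))$ is the space $k[t]_{\leq j}$ of polynomials of degree at most $j$.

\begin{lemma}\label{bundle}
There exist $S$, $C$ and $Z$ as in Theorem \ref{totaro}, an integer $c\geq0$, a vector bundle $G$ on $S$ and a map $G\to\oo_Z(c\infty)$ that induces isomorphisms
\[
H^0(S,G(jC))\cong k[t]_{\leq c+j}\quad\text{for all }j\geq0.
\]
\end{lemma}

\begin{proof}
Set $N:=\oo_C(C)$. We first find a nonzero vector bundle $\Theta$ on $S$ such that $\Theta|_C\otimes N^j$ has no cohomology for $j\geq1$. In characteristic zero take $\Theta=\oo_S$.

In positive characteristic $N$ is torsion. So for a general line bundle $\eta$ of degree $g(C)-1$, none of the $\eta\otimes N^j$, $j\in\zz$, has cohomology. By Serre duality the same holds for $V\otimes N^j$, where $V:=\eta\oplus(\omega_C\otimes\eta^{-1})$. We extend $V$ to $S$. Let $A$ be sufficiently ample and set $M:=K_S+C+2A$. Three general sections generate $V(A)$, and they give an exact sequence
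\[
0\to\oo_C(-M)\to\oo_C^{\oplus3}\to V(A)\to0.
\]
The first map lifts to a map $\oo_S(-M)\to\oo_S^{\oplus3}$, whose cokernel $\mathcal E$ is locally free near $C$. Then $\Theta:=\mathcal E^{\vee\vee}(-A)$ is a vector bundle with $\Theta|_C\cong V$.

Now blow up a point outside $C\cup Z$, and twist the pull-back of $\Theta$ by a very negative multiple of the exceptional curve. This preserves the previous properties and gives $H^0(S,\Theta)=0$. By the restriction sequences to $C$, for all $j\geq0$ we have $H^0(S,\Theta(jC))=0$, and the natural map $H^1(S,\Theta)\to H^1(S,\Theta(jC))$ is an isomorphism.

Choose a direct summand $\oo_Z(c_1\infty)$ of $\Theta(Z)|_Z$, and let $G_1$ be its preimage in $\Theta(Z)$. This is a vector bundle, being the kernel of a surjection onto a vector bundle on $Z$. It is an extension of $\oo_Z(c_1\infty)$ by $\Theta$. We get exact sequences, compatible as $j$ increases,
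\[
0\to H^0(S,G_1(jC))\to k[t]_{\leq c_1+j}\xrightarrow{\ \delta_j\ }H^1(S,\Theta).
\]
The images of the $\delta_j$ increase, so they are constant for $j\geq j_0$, where we take $j_0\geq0$ with $c:=c_1+j_0\geq0$. Choose $v_1,\dots,v_s\in k[t]_{\leq c}$ mapping to a basis of this image. Set $G:=G_1(j_0C)\oplus\oo_S^{\oplus s}$, and map the last summands to $\oo_Z(c\infty)$ by the $v_i$. Since $H^0(S,jC)=k$ for all $j\geq0$, this map has the required property.
\end{proof}

\begin{proposition}\label{constraints}
Let $c$ be as in Lemma \ref{bundle} and let $r\geq1$. Consider finitely many homogeneous linear equations over $k[t_0,\dots,t_r]$, with coefficients of degree at most $1$ in $t_0$. Suppose that each unknown $f_\beta$ is allowed to involve only the variables $t_l$ with $l$ in a given set $J_\beta$. Then there exist a smooth quasi-projective variety $U$ and divisors $B$ and $D$ with the following property. For all $m\geq0$, we have $h^0(U,mD)=1$, and $H^0(U,B+mD)$ is isomorphic to the space of solutions with $\deg_{t_0}f_\beta\leq m+c$ for all $\beta$.
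\end{proposition}

\begin{proof}
Set
\[
W:=S\times(S\backslash C)^r\ \supset\ T:=Z\times(Z\backslash\{\infty\})^r\cong\pp^1\times\aff^r,
\]
with factors numbered $0,\dots,r$. Let $L$ be the pull-back of $\oo_S(C)$ from the factor $0$, and write $\oo_T(j):=L^j|_T$. The sections of $\oo_T(j)$ are the polynomials in $t_0,\dots,t_r$ of degree at most $j$ in $t_0$.

Let $G_\beta$ be the external tensor product with $G$ on the factors in $J_\beta$ and $\oo_S$ on the others. The maps $G\to\oo_Z(c\infty)$ and $\oo_S\to\oo_Z\subseteq\oo_Z(c\infty)$ give a map $G_\beta\to\oo_T(c)$. By Lemma \ref{bundle}, we have $H^0(S\backslash C,G)\cong k[t]$ and $H^0(S\backslash C,\oo_S)=k$. So the K\"unneth formula gives $H^0(W,L^m)=k$ and
\[
H^0(W,G_\beta\otimes L^m)\cong\{f\in k[t_l:l\in J_\beta]:\deg_{t_0}f\leq m+c\}.
\]
If there are $b$ equations, their coefficients define a map
\[
\Phi:\mathcal G:=\bigoplus_\beta G_\beta\longrightarrow\oo_T(c+1)^{\oplus b}.
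\]
The kernel of $\Phi$ on global sections, after twisting by $L^m$, is the required space of solutions.

Let $\pi:W'\to W$ be the blow-up of $T$, with exceptional divisor $T'$, and set $\ff:=\ker\pi^*\Phi$. Since $\pi_*\oo_{W'}=\oo_W$ and $\pi_*\oo_{T'}=\oo_T$, the space of solutions is $H^0(W',\ff\otimes\pi^*L^m)$.

The torsion free sheaf $\ff$ is locally free on an open set $W''$ whose complement has codimension at least $2$. A section of $\ff\otimes\pi^*L^m$ on $W''$ extends to a section of $\pi^*(\mathcal G\otimes L^m)$ on $W'$. Its image under $\pi^*\Phi$ is a section of a vector bundle on $T'$ that vanishes on a dense open set, so it is zero. Hence restricting to $W''$ does not change the global sections. Take $U:=\pp(\ff|_{W''})$, let $\oo_U(B)$ be the tautological quotient line bundle, and let $\oo_U(D)$ be the pull-back of $L$.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{criterion}]
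Set $R_m:=H^0(U,mD)$, and let $d$ be the greatest common divisor of the $m>0$ with $R_m\neq0$. Let $g$ be the quotient of a nonzero element of some $R_{m+d}$ by a nonzero element of $R_m$. For every $f\in R_{dm}$, the function $f/g^m$ is a ratio of elements of the same degree, so it lies in $K$. Thus $R_{dm}=g^mV_m$, where $V_m$ is defined by \eqref{series} for $W=U$ and the divisor $dD+\dv(g)$. Theorem \ref{descent} shows that i) and iv) are equivalent.

Assume i). By the same theorem, there is a Cartier divisor $A$ on $Y$ with $V_m\subseteq H^0(Y,mA)$ for all $m>0$. Let $E_i$ be a component of $E$. Let $w\in K$ be a local equation of $A$ at the center on $Y$ of the valuation $\ord_{E_i}|_K$. For nonzero $f\in V_m$ we have $\ord_{E_i}(fw^m)\geq0$, and so
\[
\ord_{E_i}(g^mf)\geq m\ord_{E_i}(g/w).
\]
This proves ii). Clearly ii) implies i), and it implies iii) with $a+1$ in place of $a$.

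Finally assume iii). We may suppose $E\neq0$. For nonzero $f\in R_m$ set
\[
\pi(f):=\max_i\left(-\frac{\ord_{E_i}(f)}{m}-\mult_{E_i}D\right).
\]
Condition iii) says that $\pi$ takes no value in $(a-1,a]$, and that $\pi(f_0)\leq a-1$ for some nonzero $f_0\in R_{m_0}$. Suppose that $\pi(f)>a$ for some $f\in R_m$. The number $\pi(f^uf_0^v)$ is given by a continuous function of $um/(um+vm_0)\in[0,1]$. It therefore lies in $(a-1,a]$ for some positive integers $u$ and $v$, a contradiction. So $\pi\leq a$, which is ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R:=k\oplus\bigoplus_{m>0}H^0(U,L^m)$. For each irreducible component $U_i$ of $U$, let $\fp_i\subset R$ be the homogeneous prime ideal of sections vanishing on $U_i$. As $U$ is reduced, $\bigcap_i\fp_i=0$. Let $\fp$ be minimal among the $\fp_i$. All the $\fp_i$ lie in $R_{>0}\neq0$, so $\fp\neq R_{>0}$. Inverting the nonzero homogeneous elements of $R/\fp$ gives a ring $K[s,s^{-1}]$, where $K$ is a field and $s$ has degree $d>0$.

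Let $\nu:\widetilde U\to U$ be the normalization, and let $W\subseteq\widetilde U$ be the union of the components lying over those $U_i$ with $\fp_i=\fp$. Then $K$ embeds in the function field of each component of $W$, and $s$ is a rational section of $\nu^*L^d$ on $W$. Define $V_m$ by \eqref{series} with $D=\dv(s)$. We have
\begin{equation}\label{upper}
(R/\fp)_{dm}\subseteq s^mV_m .
\end{equation}
In particular the ratios generate $K$, and the degrees with $V_m\neq0$ have greatest common divisor $1$. For $f\in V_m$, let $\tilde f$ be the section of $\nu^*L^{dm}$ equal to $fs^m$ on $W$ and to zero on $\widetilde U\backslash W$.

We claim that there is a homogeneous $h\in R\backslash\fp$, of positive degree, such that $h\tilde f$ descends to $U$ for all $m$ and all $f\in V_m$. Consider the coherent sheaf $\mathcal Q:=\nu_*\oo_{\widetilde U}/\oo_U$. For homogeneous $h\in R\backslash\fp$ of positive degree, let $\mathcal Q[h]\subseteq\mathcal Q$ be the subsheaf killed by $h$. These coherent subsheaves form a directed family, because $\fp$ is prime. Since $U$ is noetherian, we can fix $h$ such that $\mathcal Q[h]$ contains all the others.

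By minimality of $\fp$, there is a homogeneous $h_0\notin\fp$ of positive degree that lies in every $\fp_i\neq\fp$. Given $f\in V_m$, write $fs^m=b/a$ with $a,b\in R$ homogeneous and $a\notin\fp$. Then $h_0a\tilde f=h_0b$ on all of $\widetilde U$. So the class of $\tilde f$ in $\mathcal Q\otimes L^{dm}$ is killed by $h_0a$, and hence by $h$. This proves the claim.

Write $\deg h=de$. The claim gives injections
\begin{equation}\label{lower}
V_m\hookrightarrow H^0(U,L^{d(m+e)}),\qquad f\mapsto h\tilde f .
\end{equation}
So every $V_m$ is finite dimensional. By Theorem \ref{descent}, $V_\bullet$ is a graded linear series on a projective model $Y$ of $K$. By Theorem \ref{limit}, $\dim V_m/m^{\dim Y}$ tends to a positive real number $v$.

Now let $\fp$ vary over the minimal primes, and index the objects above by $\fp$. The minimal primes have zero intersection, so \eqref{upper} gives an upper bound for $h^0(U,L^m)$. The sections in \eqref{lower} vanish on every $U_i$ with $\fp_i\neq\fp$, so the images for different $\fp$ form a direct sum. For $m\gg0$ we obtain
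\[
\sum_{\fp:\,d_\fp\mid m}\dim V_{\fp,\,m/d_\fp-e_\fp}\ \leq\ h^0(U,L^m)\ \leq\sum_{\fp:\,d_\fp\mid m}\dim V_{\fp,\,m/d_\fp}.
\]
Algebraically independent homogeneous elements of $R/\fp_i$ lift to such elements of $R/\fp$ whenever $\fp\subseteq\fp_i$. Hence $\kappa=\max_\fp\dim Y_\fp$. The formula follows, with $c(m)$ the sum of $v_\fp/d_\fp^{\kappa}$ over those $\fp$ with $\dim Y_\fp=\kappa$ and $d_\fp\mid m$. If $U$ is irreducible, the only prime is $\fp=0$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Apply Lemma \ref{machine} to $\Sigma':=\{(i+c,j):(i,j)\in\Sigma\}$, with $c$ as in Lemma \ref{bundle} and any $\tau$. We describe the flows on the graph of configurations, with $\Lambda=k$, all weights equal to $1$, and $I$ the set of starting points of the runs. Record the configuration $(q,a)$ as the monomial $t^a$ in a copy of $k[t_0,\dots,t_r]$ attached to $q$. Introduce the following unknown polynomials.
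\begin{itemize}
\item If $q$ increments $x_l$, an unknown $f_q$. The outflow of $q$ is $f_q$, and $q'$ receives $t_lf_q$.
\item If $q$ tests $x_l$, unknowns $f_q$ and $g_q$, where $g_q$ does not involve $t_l$. The outflow of $q$ is $t_lf_q+g_q$, while $q'$ receives $f_q$ and $q''$ receives $g_q$.
\item An unknown $u\in k[t_0,t_1]$, received by $q_0$.
\end{itemize}
The coefficients of the $f_q$ and $g_q$ correspond bijectively to the edges. Condition \eqref{law} says that the outflow of each non-halting state is the sum of what it receives. This is a system as in Proposition \ref{constraints}.

By Lemma \ref{flow}, a solution is determined by $u$, which can be any linear combination of the $t_0^it_1^j$ with $(i,j)\in\Sigma'$. Since $x_0$ is never incremented, all the unknowns have degree at most $m+c$ in $t_0$ if and only if $u$ does. So Proposition \ref{constraints} gives
\[
h^0(U,B+mD)=\#\{(i,j)\in\Sigma':i\leq m+c\}=\#\{(i,j)\in\Sigma:i\leq m\}.
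\]
For the last assertions take $\Sigma=\{(i,j):j<\varphi(i)\}$. Here $\varphi$ is either the sequence of increments of the given nondecreasing function, or the fast growing function of the introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonreduced}]
Suppose that $\varphi(m)=h^0(U,L^m)$. We may replace $k$ by a finitely generated field over which $U$ and $L$ are defined. Fix a finite affine cover trivializing $L$, and finite affine covers of the pairwise intersections. A section of $L^m$ is a tuple of elements of finitely presented algebras that satisfies the gluing conditions. With Gr\"obner bases one can decide whether $j+1$ given tuples satisfy these conditions and are linearly independent. Listing all tuples, we enumerate the pairs $(m,j)$ with $j<\varphi(m)$.

Conversely, let $\varphi$ be lower semicomputable. If $k$ is not algebraic over a finite field, set $\Lambda:=k$ and choose $\lambda\in k^*$ of infinite order. Otherwise set $\Lambda:=k[\lambda,\lambda^{-1}]$, with $\lambda$ a variable. Let $P:=\Lambda[t]$. The substitutions $t\mapsto t^b$ for $b\geq1$ and $t\mapsto\lambda t$ define finite endomorphisms of $\spec P$. In the second case so does $\lambda\mapsto\lambda^2$.

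We construct a system of the form \eqref{form} whose space of solutions has dimension $\varphi(m)$. Adding auxiliary unknowns that are determined by the others does not change this space. So we may use any equation that is a finite sum of terms $a\mu^m\psi^*(f_\gamma)$. We may also require that an unknown $g$ lie in $tP$, or that it involve only exponents prime to a given $b>1$. Indeed, these conditions say that there are unique $g'$, or unique $g_\rho$, with
\[
g=tg',\qquad\text{or}\qquad g=\sum_{0<\rho<b,\ (\rho,b)=1}t^\rho g_\rho(t^b).
\]

Apply Lemma \ref{machine} to
\[
\Sigma:=\{(i,j):i>0,\ j<\varphi(i)\},\qquad\tau(i,j):=2^i3^j+i .
\]
Let $p_0=2$, $p_1=3,\dots,p_r$ be the first $r+1$ primes. Write each integer $N\geq1$ as $N'p_0^{a_0}\cdots p_r^{a_r}$, with $N'$ prime to all the $p_l$. This identifies the set of pairs $(q,N)$ with a disjoint union of copies of the graph of configurations, one for each $N'$. Let $I$ consist of the pairs $(q_0,N)$ with $N$ prime to $p_2\cdots p_r$, that is, with $N=N'2^i3^j$. Their forward paths are pairwise disjoint.

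Give the edges with initial state $q$ a weight $w_q\in\Lambda^*$. Record $(q,N)$ as $t^N$ in a copy of $P$ attached to $q$, and introduce the following unknowns.
\begin{itemize}
\item If $q$ increments $x_l$, an unknown $f_q\in tP$. The outflow of $q$ is $f_q(t)$, and $q'$ receives $w_qf_q(t^{p_l})$.
\item If $q$ tests $x_l$, an unknown $f_q\in tP$ and an unknown $g_q$ with exponents prime to $p_l$. The outflow of $q$ is $f_q(t^{p_l})+g_q(t)$, while $q'$ receives $w_qf_q(t)$ and $q''$ receives $w_qg_q(t)$.
\item A source with exponents prime to $p_2\cdots p_r$, received by $q_0$.
\end{itemize}
As before, the flows are the solutions of the equations saying that the outflow of each non-halting state is the sum of what it receives.

Take two copies of this system. The first has source $u$ and all weights equal to $1$. The second has source $u'$, weight $\lambda^{-1}$ at the marked state and weight $1$ elsewhere. Add the equation
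\[
u'(t)=\lambda^mu(\lambda t),
\]
and require the halting state to receive the same polynomial in both copies. If $\Lambda\neq k$, require also that $u$ be invariant under $\lambda\mapsto\lambda^2$, which means that $u\in k[t]$.

By Lemma \ref{flow}, a solution is determined by $u$. Different runs end at different vertices. So $u$ can be any $k$-linear combination of the monomials $t^N$ with
\[
N=N'2^i3^j,\qquad(i,j)\in\Sigma,\qquad\lambda^{m+N-\tau(i,j)}=1 .
\]
The last condition says that $m+(N'-1)2^i3^j=i$. Since $m>0$ and $2^i>i$, it holds exactly when $N'=1$ and $i=m$. Thus the space of solutions has dimension $\varphi(m)$.

Proposition \ref{gluing} now gives a quasi-projective variety $U_0$ of the stated dimension, a coherent sheaf $\ff$ and a line bundle $L$, with $h^0(U_0,\ff\otimes L^m)=\varphi(m)$ and $h^0(U_0,L^m)=0$ for all $m>0$. Let $U:=\spec_{U_0}(\oo_{U_0}\oplus\ff)$, where $\ff$ is an ideal of square zero, and pull back $L$ to $U$. Then $U$ is irreducible and quasi-projective, and $h^0(U,L^m)=\varphi(m)$ for all $m>0$.
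\end{proof}

\section{Further remarks}

We end with two cases in which the twisted bound does hold. The first shows that the dimension $2$ in Theorem \ref{nonreduced} cannot be lowered.

\begin{proposition}
Let $U$ be a separated scheme of finite type over a field, of dimension at most $1$. Let $\ff$ be a coherent sheaf and let $L$ be a line bundle. If $H^0(U,\ff\otimes L^m)$ is finite dimensional for one value of $m$, then $h^0(U,\ff\otimes L^m)=O(m)$.
\end{proposition}

\begin{proof}
Suppose that the support of $\ff$ is not proper. Then it has a component $Z$ which is an affine curve. Each $\ff\otimes L^m$ contains a nonzero torsion free $\oo_Z$-module, so it has infinitely many independent sections. Hence the support is proper, and the classical bound applies.
\end{proof}

Second, let $U=X\backslash E$ as in Theorem \ref{criterion}, with $\dim X=n$ and $\K(E)=0$. The last condition holds whenever $h^0(U,mD)$ is finite for all $m\gg0$ and some big $D$, since we can then take $Y=X$. For any divisors $B$ and $D$, choose an effective ample Cartier divisor $A$ with $A\geq B$ and $A\geq D$. Proposition \ref{poles} gives
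\[
h^0(U,B+mD)\leq h^0(U,(m+1)A)=O(m^n).
\]
So the examples of Theorem \ref{smooth} with fast growth require a boundary of positive numerical dimension.

Two questions on small dimensions are not settled here. Over $\overline{\mathbb{F}}_p$, the proof of Theorem \ref{nonreduced} spends one dimension to produce a unit of infinite order. Also, the varieties in Theorem \ref{smooth} have large dimension, which we have not tried to minimize.

\begin{question}
Can $h^0(U,L^m)$ be finite for all $m>0$ and grow faster than every polynomial on a nonreduced surface over $\overline{\mathbb{F}}_p$? What is the least dimension of a smooth variety on which this happens for $h^0(U,B+mD)$?
\end{question}

\end{document}
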